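\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Z{{\mathbb{Z}}}
\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\def\e{\epsilon}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hilb}{Hilb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Signed graphs and free multiplicities]
{A short proof of the Abe--Nuida--Numata theorem on free multiplicities on the braid arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abe, Nuida and Numata attached multiplicities on the braid arrangement to signed graphs, and showed that such a multiplicity is free exactly when the graph is signed-eliminable. We give a short proof of their theorem, including the exponents and all cases of their erratum. For a signed-eliminable graph we build a basis by Lagrange interpolation and one integral. Conversely, we obtain an elimination ordering from the sum of the exponents and the sum of their squares. We use neither the addition-deletion theorem nor Nuida's characterization of signed-eliminable graphs.
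\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $\K$ be a field of characteristic zero, $I=\{1,\ldots,\ell+1\}$, $S=\K[x_i \mid i\in I]$, and $F$ the fraction field of $S$. Write $\partial_i=\partial/\partial x_i$. A vector field $\sum h_i\partial_i$ with $h_i\in F$ is \textit{homogeneous of degree $d$} if all its non-zero coefficients are. The \textit{braid arrangement} $\A$ consists of the hyperplanes $H_{ij}=\{x_i=x_j\}$. A \textit{multiplicity} $m$ assigns an integer $m_{ij}\ge 0$ to each $H_{ij}$, and $|m|$ is the sum of these integers. We call $(\A,m)$ \textit{free} if
$$
D(\A,m):=\Big\{\sum_{i\in I} f_i\partial_i \;\Big|\; f_i\in S,\ \ (x_i-x_j)^{m_{ij}} \text{ divides } f_i-f_j \text{ for } i\ne j\Big\}
$$
is a free $S$-module. The degrees of a homogeneous basis then form the multiset $\exp(\A,m)$ of \textit{exponents}.

A multiplicity with values in $\{0,1\}$ is a graph, and by Stanley's work \cite{S} it is free exactly when the graph is chordal. Constant multiplicities are free by Terao \cite{T}, and nearly constant ones were treated in \cite{Y} and \cite{AY}. For the braid arrangement, Abe, Nuida and Numata \cite{ANN} found a common extension of these results.

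To state it, let $G$ be a \textit{signed graph} on $I$, that is, a simple graph whose edge set $E$ is partitioned into $E^+$ and $E^-$. Put $\e_{ij}=\pm1$ if $ij\in E^{\pm}$, and $\e_{ij}=0$ if $ij\notin E$. For a sign $\sigma$, let $\Gamma^\sigma(v)=\{u \mid uv\in E^\sigma\}$. A \textit{$\sigma$-clique} is a set of vertices, possibly empty, any two of which are joined by an edge of sign $\sigma$.

\begin{define}\label{def:se}
A vertex $v$ is \textit{signed-simplicial} if, for both signs $\sigma$,
\begin{itemize}
\item[(S1)] $\Gamma^\sigma(v)$ is a $\sigma$-clique, and
\item[(S2)] $\Gamma^{-\sigma}(u)\subseteq\Gamma^{-\sigma}(v)$ for every $u\in\Gamma^\sigma(v)$.
\end{itemize}
An ordering $v_1,\ldots,v_{\ell+1}$ of $I$ is a \textit{signed-elimination ordering} if each $v_r$ is signed-simplicial in the subgraph induced on $v_1,\ldots,v_r$. Its \textit{degrees} are $d_r:=\sum_{s<r}\e_{v_sv_r}$. If such an ordering exists, $G$ is \textit{signed-eliminable}.
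\end{define}

This is Nuida's form \cite{N} of the definition. In place of (S2), \cite{ANN} asks only that the vertices of $\Gamma^{-\sigma}(u)$ be adjacent to $v$, but then (S1) forces the sign to be $-\sigma$. The number $d_r$ is written $\widetilde{\deg}_r$ in \cite{ANN}.

\begin{theorem}[Abe--Nuida--Numata]\label{main}
Let $a_i\ (i\in I)$ be non-negative integers, $N=\sum a_i$, and $m_{ij}=a_i+a_j+\e_{ij}$. Assume that all $m_{ij}\ge0$, and that
\begin{equation}\label{bal}
a_i=0 \text{ and } \e_{ij}=-1 \quad\Longrightarrow\quad \e_{sj}\le\e_{si}\ \text{ for all } s\ne i,j.
\end{equation}
Then $(\A,m)$ is free if and only if $G$ is signed-eliminable. In that case, for any signed-elimination ordering,
$$
\exp(\A,m)=(0,N+d_2,\ldots,N+d_{\ell+1}).
$$
\end{theorem}

With $a_i=k+n_i$, this contains Theorem 0.3 of \cite{ANN} as corrected in Appendix A of that paper. Indeed, \eqref{bal} is vacuous when $k>0$ or $E^-=\emptyset$, and it is the condition on triples in the third case of the erratum. (The erratum shows that the original third case is false.) Zero multiplicities are allowed here. Note that the hypotheses pass to induced subgraphs.

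The proof in \cite{ANN} obtains freeness from the addition-deletion theorem of \cite{ATW2}. This needs a special ordering of the edges, Wakamiko's rank two exponents \cite{W}, and a computation of Euler multiplicities, with a further case analysis in the erratum. The converse rests on Nuida's characterization of signed-eliminable graphs by forbidden subgraphs, which is the subject of the separate paper \cite{N}. Twelve graphs on four vertices and three infinite families are then shown to be non-free. DiPasquale \cite{DiP} later detected all of these by one inequality, derived from the mixed products of \cite{ATW1}. His argument still quotes \cite{N} for the characterization and \cite{ANN} for freeness.

Apart from basic commutative algebra, the proof below quotes only the Saito--Ziegler criterion and Dirac's lemma on chordal graphs. It treats the three cases together, and it produces a basis.

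Several ingredients come from earlier work. The module $M(G)$ of Section two is a weighted version of Abe's generalized logarithmic module \cite{A}. Shifting a multiplicity by differentiating one fixed vector field is the method of \cite{Y} and \cite{AY}; see also \cite{ARSY}. For equal weights $a_i$, Abe \cite{A} used it to identify his module with $D(\A,m)$. The integral we differentiate is taken from Feigin, Wang and Yoshinaga \cite{FWY}, who build on \cite{BM} and \cite{SY}, and who give a basis when all $\e_{ij}=1$. Testing every obstruction by the second mixed product is DiPasquale's idea, and the obstructions we meet are Nuida's. The steps which appear to be new are the interpolation in Proposition \ref{fields} and the short way of locating a signed-simplicial vertex in Theorem \ref{char}.

Section one collects the general facts we need. In Section two we construct rational vector fields from a signed-elimination ordering. In Section three we show that a numerical condition implies signed-eliminability. In Section four we prove Theorem \ref{main}.

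\section{Preliminaries}

We begin with the two quoted results. A graph is \textit{chordal} if every cycle of length at least four has a chord.

\begin{theorem}[Saito--Ziegler criterion, \cite{Z}]\label{saito}
If $\ell+1$ homogeneous elements of $D(\A,m)$ are linearly independent over $S$, then the sum of their degrees is at least $|m|$. Equality holds if and only if they form a basis.
\end{theorem}

\begin{theorem}[Dirac, \cite{D}]\label{dirac}
A chordal graph is either complete or has two non-adjacent vertices each of whose neighborhoods is a clique.
\end{theorem}

For $\emptyset\ne U\subseteq I$, let $(\A_U,m_U)$ be the braid arrangement in the variables $x_i\ (i\in U)$, with the multiplicities $m_{ij}$. If it is free with exponents $(b_r)$, put
$$
\kappa(U):=\sum_r b_r^2-\sum_{\{i,j\}\subseteq U}m_{ij}^2 .
$$
The first part of the next proposition is standard, and the second is equivalent to a special case of \cite[Corollary 4.6]{ATW1}. Both have short direct proofs.

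\begin{prop}\label{local}
If $(\A,m)$ is free, then every $(\A_U,m_U)$ is free, and
$$
\kappa(U)=\sum_{T\subseteq U,\ |T|=3}\kappa(T).
$$
\end{prop}

\begin{proof}
Let $D_U$ and $Q_U$ be the kernel and cokernel of
$$
\Der_\K(S)\longrightarrow\bigoplus_{i<j \text{ in } U}S/(x_i-x_j)^{m_{ij}},\qquad \sum f_i\partial_i\longmapsto (f_i-f_j).
$$
Thus $D_U=(D(\A_U,m_U)\otimes S)\oplus\bigoplus_{s\notin U}S\partial_s$. Take a point $p$ whose coordinates are zero on $U$, and distinct and non-zero elsewhere. Locally at $p$, the module $D_U$ equals $D(\A,m)$, so it is free there. Since translation by $p$ preserves $D_U$, it is free at the origin, and hence free because it is graded. Setting $x_s=0$ for $s\notin U$ shows that $D(\A_U,m_U)$ is a graded summand of a free module, so it is free.

Let $(b_r)$ be its exponents. Since $\sum b_r=|m_U|$, the Hilbert series of $Q_U$ satisfies
\begin{align*}
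(1-z)^{\ell+1}\Hilb(Q_U,z)&=\sum_r(z^{b_r}-1)-\sum_{\{i,j\}\subseteq U}(z^{m_{ij}}-1)\\
&=\tfrac12\kappa(U)(1-z)^2+O\big((1-z)^3\big).
\end{align*}
At a prime $\mathfrak p$, only the summands with $x_i-x_j\in\mathfrak p$ survive. If these pairs $\{i,j\}$ are disjoint, the map is onto at $\mathfrak p$. So $Q_U$ is supported on the codimension two subspaces $\{x_i=x_j=x_s\}$, where $T=\{i,j,s\}\subseteq U$. By additivity of multiplicities, $\frac12\kappa(U)$ is the sum of the lengths of $Q_U$ at their generic points. At the generic point belonging to $T$, the module $Q_U$ agrees with $Q_T$, whose length there is $\frac12\kappa(T)$ for the same reason.
\end{proof}

\section{Vector fields from signed-eliminable graphs}

In this section $G$ and $(a_i)$ satisfy the hypotheses of Theorem \ref{main}.

\begin{define}
Let $M(G)$ be the $S$-module of vector fields $\sum h_i\partial_i\ (h_i\in F)$ such that
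\begin{itemize}
\item[(M1)] $h_i\prod_{j\in\Gamma^-(i)}(x_i-x_j)\in S$ for every $i$,
\item[(M2)] $a_ih_i+a_jh_j$ has no pole along $H_{ij}$ if $ij\in E^-$, and
\item[(M3)] $h_i-h_j$ vanishes along $H_{ij}$ if $ij\in E^+$.
\end{itemize}
\end{define}

These conditions involve only poles and zeros of order one, so they can be solved by interpolation.

\begin{prop}\label{fields}
If $G$ has a signed-elimination ordering with degrees $(d_r)$, then $M(G)$ contains $F$-linearly independent homogeneous fields of degrees $d_1,\ldots,d_{\ell+1}$.
\end{prop}

\begin{proof}
We use induction on $\ell$. For $\ell=0$ take $\partial_1$. Otherwise let $v$ be the last vertex.

We may assume that $a_j>0$ for all $j\in\Gamma^-(v)$. Indeed, suppose $a_j=0$ for such a $j$. For $s\ne j,v$ we have $\e_{sv}\le\e_{sj}$ by \eqref{bal}, and $\e_{sj}\le\e_{sv}$ by (S1) and (S2). So exchanging $j$ and $v$ is an automorphism of $G$, and it gives a signed-elimination ordering which ends in $j$ and has the same degrees. Every $s\in\Gamma^-(j)$ has $a_s=m_{js}+1>0$, as required.

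Put $A=\Gamma^+(v)$, $B=\Gamma^-(v)\cup\{v\}$ and $q(t)=\prod_{j\in\Gamma^-(v)}(t-x_j)$. For $p\in F[t]$ define
$$
\delta(p):=\sum_{j\in B}\frac{a_v}{a_j}\,\frac{p(x_j)}{\prod_{s\in B\setminus\{j\}}(x_j-x_s)}\,\partial_j ,
$$
where $a_v/a_v$ means $1$. We claim the following.
\begin{itemize}
\item[($*$)] Let $\xi=\sum_{i\ne v}h_i\partial_i\in M(G-v)$, and let $p\in S[t]$ satisfy $p(x_i)=q(x_i)h_i$ for all $i\in A$. Then $\xi+\delta(p)\in M(G)$.
\end{itemize}
The field $\xi$ does not involve $x_v$, so it satisfies (M1) and (M2) for $G$. So does $\delta(p)$: the set $B$ is a negative clique, and for $j,j'\in B$ the two corresponding fractions $p(x_j)/\prod_s(x_j-x_s)$ have opposite residues along $H_{jj'}$. Condition (M3) needs checking only for positive edges $ij$ with $j\in B$. By (S2) we then have $i\in A$, so $\delta(p)$ has no $\partial_i$-term. If $j=v$, the $\partial_v$-coefficient $p(x_v)/q(x_v)$ restricts to $h_i$ on $H_{iv}$. If $j\ne v$, then on $H_{ij}$ we have $p(x_j)=q(x_i)h_i=0$, because $h_i$ has no pole there. So the $\partial_j$-coefficient of $\delta(p)$ vanishes along $H_{ij}$, and (M3) is inherited from $\xi$. This proves ($*$).

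Let $\xi_1,\ldots,\xi_\ell\in M(G-v)$ be given by induction, and fix one of them, say $\xi_r=\sum h_i\partial_i$. For $i\in A$, the function $f_i=q(x_i)h_i$ is a polynomial by (S2) and (M1). Since $A$ is a positive clique, (M3) gives $f_i\equiv f_{i'}$ modulo $x_i-x_{i'}$ for $i,i'\in A$. Hence the simple poles in the Lagrange polynomial
$$
p_r(t):=\sum_{i\in A}f_i\prod_{s\in A\setminus\{i\}}\frac{t-x_s}{x_i-x_s}
$$
cancel in pairs, and $p_r\in S[t]$. Put also $p_0(t)=\prod_{i\in A}(t-x_i)$, which is a valid choice in ($*$) for $\xi=0$. Then $M(G)$ contains
$$
\xi_1+\delta(p_1),\ \ldots,\ \xi_\ell+\delta(p_\ell),\quad \delta(p_0).
$$
These fields are homogeneous of degrees $d_1,\ldots,d_\ell$ and $|\Gamma^+(v)|-|\Gamma^-(v)|=d_{\ell+1}$.

Suppose that $\sum_{r=1}^{\ell} c_r(\xi_r+\delta(p_r))+c_0\delta(p_0)=0$ with coefficients in $F$. Then $\sum_{r=1}^{\ell} c_r\xi_r$ has no $\partial_i$-term for $i\in A$, so $\sum_{r=1}^{\ell} c_rp_r=0$ by the formula for $p_r$. As $\delta$ is $F$-linear, the relation becomes $\sum_{r=1}^{\ell} c_r\xi_r+c_0\delta(p_0)=0$. Its $\partial_v$-coefficient gives $c_0=0$, and then all $c_r=0$.
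\end{proof}

\section{A numerical characterization of signed-eliminable graphs}

Call a set of three vertices \textit{pure} if it spans three edges of one sign, and \textit{mixed} if it spans edges of both signs. For a signed graph, let $\tau$ be the number of pure triples minus the number of mixed triples.

\begin{define}
A signed graph is \textit{admissible} if for each of its induced subgraphs, with $n\ge1$ vertices say, there are $n-1$ integers $e_2,\ldots,e_n$ such that
\begin{equation}\label{adm}
\sum e_r=|E^+|-|E^-|,\qquad \sum e_r^2=|E|+2\tau .
\end{equation}
Here the right-hand sides are computed in the subgraph.
\end{define}

\begin{theorem}\label{char}
Every admissible signed graph is signed-eliminable.
\end{theorem}

For the rest of this section $G$ is admissible. Reversing all signs preserves admissibility, so each statement below also holds with the signs reversed. Since $e^2\pm e\ge0$ for integers $e$, every induced subgraph satisfies
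\begin{equation}\label{ineq}
|E^+|+\tau\ge0\qquad\text{and}\qquad |E^-|+\tau\ge0 .
\end{equation}

\begin{lemma}\label{edge}
\begin{itemize}
\item[(1)] If $vw\in E^+$, then one of $\Gamma^-(v)$, $\Gamma^-(w)$ contains the other.
\item[(2)] If $vw\in E^+$, $u\in\Gamma^-(v)$, $x\in\Gamma^-(w)$ and $u\ne x$, then $ux\in E^-$.
\item[(3)] The graph $(I,E^+)$ is chordal.
\end{itemize}
\end{lemma}

\begin{proof}
Both (1) and (2) follow if we show that, in the situation of (2), one of $uvx$ and $uwx$ is a negative triangle. Suppose not, and consider the subgraph on $u,v,w,x$. It has no pure triple, and $uvw$ and $vwx$ are mixed. If $ux\in E^+$, then all four triples are mixed, and \eqref{ineq} would require eight edges. If $ux\notin E^+$, then $uvx$ is mixed exactly when $vx\in E^+$, and $uwx$ is mixed exactly when $uw\in E^+$. Hence $|E^+|+\tau=1-2<0$, against \eqref{ineq}.

For (3), take a positive cycle of length $n\ge4$ with no positive chord. Suppose it has a negative chord $vw$. By (1) we may assume $\Gamma^+(v)\subseteq\Gamma^+(w)$. Then by (2) the two neighbors of $v$ on the cycle are joined by a positive chord, which is excluded. So the cycle is an induced subgraph, and \eqref{adm} gives $\sum e_r=\sum e_r^2=n$. This forces every $e_r\in\{0,1\}$, which is impossible with $n-1$ terms.
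\end{proof}

\begin{lemma}\label{clique}
Let $C\ne\emptyset$ be a set of vertices which induces a connected subgraph of $(I,E^+)$, and let $B$ be the set of vertices outside $C$ with a positive neighbor in $C$. Suppose that there is a set $A$ with $\Gamma^-(c)=A$ for all $c\in C$ and $\Gamma^-(b)\subsetneq A$ for all $b\in B$. Then $\Gamma^+(v)$ is a positive clique for some $v\in C$.
\end{lemma}

\begin{proof}
It suffices to show that $B$ is a positive clique. For then Theorem \ref{dirac}, applied to the positive edges on $C\cup B$, gives a vertex outside $B$ whose neighborhood is a clique.

Suppose that $b,b'\in B$ are distinct and $bb'\notin E^+$. Take a shortest positive path $b=c_0,c_1,\ldots,c_r,c_{r+1}=b'$ with $c_1,\ldots,c_r\in C$; here $r\ge1$. Each of its vertices has a positive neighbor in $C$, and so lies outside $A$. All their negative neighbors lie in $A$. Hence the path is an induced subgraph of $G$.

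Choose $w\in A\setminus\Gamma^-(b)$ and $w'\in A\setminus\Gamma^-(b')$, with $w=w'$ if possible. If $wb$ were positive, Lemma \ref{edge} (2) for the negative edge $wc_1$ would give a chord $bc_2$. So $wb$ is not an edge, and similarly neither is $w'b'$. Consider the subgraph induced on the path together with $w$ and $w'$.

If $w=w'$, its negative edges are $wc_1,\ldots,wc_r$. There is no pure triple, and each of the $r+1$ edges of the path forms a mixed triple with $w$. Thus $|E^-|+\tau=r-(r+1)<0$.

If $w\ne w'$, then $wb'$ and $w'b$ are negative by our choice, and $ww'$ is negative by Lemma \ref{edge} (2) for the edge $bc_1$. The pure triples are $ww'c_i$ for $1\le i\le r$, and each edge of the path forms a mixed triple with $w$ and another with $w'$. Thus $|E^+|+\tau=(r+1)+r-2(r+1)<0$.

Both cases contradict \eqref{ineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Induced subgraphs are admissible, so it suffices to find one signed-simplicial vertex. Draw an arrow $u\to v$ of sign $\sigma$ when $uv\in E^\sigma$ and $\Gamma^{-\sigma}(u)\subseteq\Gamma^{-\sigma}(v)$. Arrows have the following property.
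\begin{itemize}
\item[($**$)] If $y\to v$ is positive and $v\to w$ is negative, then there is a positive arrow $y\to w$, and $\Gamma^-(y)\subsetneq\Gamma^-(w)$.
\end{itemize}
Indeed, $y\in\Gamma^+(v)\subseteq\Gamma^+(w)$ and $v\in\Gamma^-(w)\setminus\Gamma^-(y)$, so this follows from Lemma \ref{edge} (1) for the edge $yw$.

Call a set of vertices \textit{closed} if no arrow leaves it, and let $C$ be a minimal non-empty closed set. By Lemma \ref{edge} (1),
\begin{equation}\label{out}
c\in C,\ b\notin C,\ bc\in E^\sigma\quad\Longrightarrow\quad\Gamma^{-\sigma}(b)\subsetneq\Gamma^{-\sigma}(c).
\end{equation}
If $C=\{v\}$, then \eqref{out} gives (S2), and Lemma \ref{clique}, applied for each sign, gives (S1).

Let $|C|>1$. By minimality some arrow starts at a vertex $u\in C$, and we may assume that it is positive. Put $A=\Gamma^-(u)$. Let $C_1\subseteq C$ be the set of vertices reached from $u$ by a walk of one or more positive arrows, and let $C_2=\{w\in C_1\mid\Gamma^-(w)\supsetneq A\}$. Along positive arrows $\Gamma^-$ can only grow, so no positive arrow leaves $C_1$ or $C_2$. A negative arrow starting in $C_1$ ends in $C_2$, by ($**$) applied to the last step of the walk. So both sets are closed. Since $C_1\ne\emptyset$ and $u\notin C_2$, minimality gives $C_1=C$ and $C_2=\emptyset$.

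Thus $C$ is connected by positive edges, and $\Gamma^-(c)=A$ for all $c\in C$. In particular $A\cap C=\emptyset$, so $C$ spans no negative edge. By \eqref{out} and Lemma \ref{clique}, there is $v\in C$ such that $\Gamma^+(v)$ is a positive clique. Lemma \ref{edge} (2), applied to any edge inside $C$, shows that $\Gamma^-(v)=A$ is a negative clique. Finally, (S2) holds with equality for the neighbors of $v$ in $C$, and by \eqref{out} for the others.
\end{proof}

\begin{rem}
The two subgraphs in the proof of Lemma \ref{clique} are the mountain and the hill of \cite{N}, and the four-vertex statement behind Lemma \ref{edge} is condition (C2) there. Admissibility served only to establish (C2) and chordality, and to exclude mountains and hills. So the argument also reproves the hard direction of \cite[Theorem 5.1]{N}.
\end{rem}

\section{Proof of Theorem \ref{main}}

Put $\theta_0=\sum_i\partial_i\in D(\A,m)$. For a vector field $\xi$ with coefficients in $F$, define
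$$
P(t):=\prod_{s\in I}(t-x_s)^{a_s},\qquad \zeta_i:=\int_0^{x_i}P(t)\,dt,\qquad \Phi(\xi):=\sum_{i\in I}\xi(\zeta_i)\,\partial_i .
$$
All integrals are formal integrals of polynomials in $t$. The map $\Phi$ is $F$-linear and raises degrees by $N$.

\begin{lemma}\label{shift}
The map $\Phi$ is injective, $\Phi(\theta_0)=P(0)\theta_0$, and $\Phi(M(G))\subseteq D(\A,m)$.
\end{lemma}

\begin{proof}
For $\xi=\sum h_i\partial_i$ we have
\begin{equation}\label{leib}
\xi(\zeta_i)=h_iP(x_i)+\int_0^{x_i}\xi(P)\,dt,\qquad \xi(P)=-P\sum_s\frac{a_sh_s}{t-x_s}.
\end{equation}
Since $\theta_0(P)=-P'$, this gives $\theta_0(\zeta_i)=P(0)$.

Suppose $\Phi(\xi)=0$. Let $R\in F[t]$ satisfy $R'=\xi(P)$ and $R(0)=0$, so that $\deg R\le N$. If $a_i>0$, then $R(x_i)=0$ by \eqref{leib}, and $(t-x_i)^{a_i-1}$ divides $R'$. Hence $(t-x_i)^{a_i}$ divides $R$. So $tP$ divides $R$, and $R=0$. Now \eqref{leib} gives $a_ih_i=0$ and $h_iP(x_i)=0$ for all $i$. One of $a_i$ and $P(x_i)$ is non-zero, so $\xi=0$.

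Let $\xi\in M(G)$. We first show that each $\xi(\zeta_s)$ is a polynomial. By (M1), a pole can occur only along some $H_{ij}$ with $ij\in E^-$, and only through $h_i\partial_i+h_j\partial_j$. Here $a_i+a_j=m_{ij}+1>0$, and with $L=a_j\partial_i-a_i\partial_j$ we have
$$
(a_i+a_j)(h_i\partial_i+h_j\partial_j)=(a_ih_i+a_jh_j)(\partial_i+\partial_j)+(h_i-h_j)L .
$$
The first term has no pole along $H_{ij}$ by (M2), and $h_i-h_j$ has at most a simple one. So it suffices that $x_i-x_j$ divides $L(\zeta_s)$. This follows from \eqref{leib}, because $x_i-x_j$ divides $a_jP(x_i)$, $a_iP(x_j)$ and $L(P)=(x_j-x_i)\partial_i\partial_jP$.

Next take any $i\ne j$, and put $\alpha=x_i-x_j$ and $c=a_i+a_j$. Substituting $t=x_j+\alpha y$ in $\zeta_i-\zeta_j=\int_{x_j}^{x_i}P\,dt$ gives $\zeta_i-\zeta_j=\alpha^{c+1}g$ with $g\in S$. Therefore
$$
\xi(\zeta_i)-\xi(\zeta_j)=\alpha^{c}\big((c+1)(h_i-h_j)g+\alpha\,\xi(g)\big).
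$$
By (M1) and (M3), both terms in the bracket have order at least $\e_{ij}$ along $H_{ij}$. So $\alpha^{m_{ij}}$ divides the left-hand side.
\end{proof}

\begin{proof}[Proof of the ``if'' part]
Take $\xi_1,\ldots,\xi_{\ell+1}\in M(G)$ from Proposition \ref{fields}, and write $\theta_0=\sum c_r\xi_r$ with $c_r\in F$. We claim that some index $s$ has $c_s\ne0$ and $d_s\ge0$. This is clear if $E^-=\emptyset$. Otherwise $N>0$, and we use the $F$-linear form $\lambda(\sum h_i\partial_i)=\sum a_ih_i$, which maps $M(G)$ into $S$ by (M1) and (M2). Since $\lambda(\theta_0)=N\ne0$, some $s$ has $c_s\lambda(\xi_s)\ne0$. Then $d_s$ is the degree of the non-zero polynomial $\lambda(\xi_s)$, and the claim follows.

As $c_s\ne0$, the fields $\theta_0$ and $\xi_r\ (r\ne s)$ are independent. By Lemma \ref{shift},
$$
\theta_0\quad\text{and}\quad\Phi(\xi_r)\ \ (r\ne s)
$$
are independent elements of $D(\A,m)$. Their degrees add up to $\ell N+\sum_r d_r-d_s=|m|-d_s$. By Theorem \ref{saito}, $d_s=0$ and they form a basis. Since $d_1=0$ as well, the exponents are $(0,N+d_2,\ldots,N+d_{\ell+1})$.
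\end{proof}

\begin{proof}[Proof of the ``only if'' part]
Let $(\A,m)$ be free. By Theorem \ref{char} it suffices to show that $G$ is admissible. Let $U\subseteq I$ have $n\ge1$ elements, let $E_U$ be the set of edges inside $U$, and put $N_U=\sum_{i\in U}a_i$. The module $D(\A_U,m_U)$ is free by Proposition \ref{local}, and it contains $\sum_{i\in U}\partial_i$. So its exponents can be written as $(0,N_U+e_2,\ldots,N_U+e_n)$ with $e_r\in\Z$. Their sum is $|m_U|$, which gives $\sum e_r=|E_U^+|-|E_U^-|$. This is the first equation in \eqref{adm}.

Put $\rho(U)=\sum e_r^2-|E_U|$. Expanding the squares in $\kappa(U)$, we get
$$
\kappa(U)=\rho(U)+2\sum_{\{i,j\}\subseteq U}\ \sum_{s\in U\setminus\{i,j\}}(a_ia_j+\e_{ij}a_s).
$$
Each term of the double sum belongs to exactly one triple $\{i,j,s\}$. Hence Proposition \ref{local} gives $\rho(U)=\sum_T\rho(T)$, where $T$ runs over the triples in $U$.

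Every triple $T$ has a signed-elimination ordering, as listed below, so the ``if'' part gives $\rho(T)=d_2^2+d_3^2-|E_T|$.
\begin{itemize}
\item If $T$ is pure, take any ordering. Then $(d_2,d_3)=\pm(1,2)$ and $\rho(T)=2$.
\item If $T$ is mixed, put last a vertex which meets both signs. Then $d_3=0$ and $d_2^2=|E_T|-2$, so $\rho(T)=-2$.
\item Otherwise, put last a vertex which meets at most one edge. Then $\rho(T)=0$.
\end{itemize}
Thus $\rho(U)=2\tau$ for the subgraph induced on $U$, which is the second equation in \eqref{adm}.
\end{proof}

\begin{rem}
Taking all $a_i=1$, the two parts of the proof show that a signed-eliminable graph is admissible. So the converse of Theorem \ref{char} also holds.
\end{rem}

\end{document}
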